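\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}}{\renewcommand{\qedsymbol}{$\dashv$}\end{proof}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sQ}{\mathfrak{s}_{\mathbb{Q}}}
\newcommand{\rQ}{\mathfrak{r}_{\mathbb{Q}}}
\newcommand{\rs}{\mathfrak{r}_{\mathrm{scat}}}
\newcommand{\addM}{\mathrm{add}(\mathcal{M})}
\newcommand{\cofM}{\mathrm{cof}(\mathcal{M})}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\F}{\mathcal{F}}

\title{Difficult Colorings and the Splitting and Reaping Numbers of the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the known bounds $\sQ\leq\min\{\mathfrak{s},\addM\}$ and $\max\{\mathfrak{r},\cofM\}\leq\rQ$ on the splitting and reaping numbers of the dense sets of rationals can each be strict. The same holds for the bound $\max\{\mathfrak{r},\mathfrak{d}\}\leq\rs$. All three results come from one family of colorings of the rationals, whose difficulty survives the addition of dominating and unsplit reals.
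\end{abstract}

\maketitle

\section{Introduction}
The pigeonhole principle for the rationals is:
\begin{theorem}
If $c:\Q\rightarrow\{0,1\}$ is given then one of the two color classes is dense in some interval.
\end{theorem}

This is easy for one coloring, and there are cardinal invariants which measure how hard it becomes for many colorings at once. Say that $Y\subseteq\Q$ \emph{splits} a dense set $D$ if both $D\cap Y$ and $D\setminus Y$ are dense. Then $\sQ$ is the least size of a family of sets such that every dense set is split by one of them, and $\rQ$ is the least size of a family of dense sets such that no one set splits them all. Similarly, $\rs$ is the least size of a family of non-scattered subsets of $\Q$ such that no one set cuts each of them into two non-scattered pieces. (For the classical cardinals which appear below, see \cite{blass}.)

Balcar, Hern\'andez-Hern\'andez, and Hru\v{s}\'ak \cite{bhh} studied $\sQ$ and $\rQ$. They proved that $\mathfrak{p}\leq\sQ$ and that
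\[\max\{\mathfrak{r},\cofM\}\leq\rQ\leq\mathfrak{i}.\]
Brendle \cite{brendle} proved the dual bound
\[\sQ\leq\min\{\mathfrak{s},\addM\}.\]
In their work on irresolvable spaces, Cancino Manr\'iquez, Hru\v{s}\'ak, and Meza-Alc\'antara \cite{chm} obtained
\[\max\{\mathfrak{r},\mathfrak{d}\}\leq\rs.\]
More recently Cancino Manr\'iquez \cite{cancino} separated $\rQ$ from its upper bound $\mathfrak{i}$. These papers leave the problem of whether the three bounds involving a maximum or a minimum are equalities, and as far as we know it has remained open. (For Ramsey's Theorem the analogous bounds are equalities; see \cite{blass}.) We show that none of the three equalities is provable.

\begin{theorem}\label{numbers}
Assume GCH.
\begin{enumerate}
\item There is a ccc extension in which $\sQ=\aleph_1$ and $\mathfrak{s}=\addM=\aleph_2$.
\item If $\lambda<\kappa$ are regular and uncountable, there is a ccc extension in which $\mathfrak{r}=\mathfrak{u}=\mathfrak{d}=\cofM=\lambda$ and $\rs=\rQ=\mathfrak{c}=\kappa$.
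\end{enumerate}
\end{theorem}

Both parts follow from a statement about a larger class of sets. We identify $\Q$ with the homeomorphic space of eventually zero sequences in $2^\omega$.

\begin{theorem}\label{main}
Let $\kappa$ be regular with $\kappa^{\aleph_0}=\kappa$, and let $\lambda\leq\kappa^+$ be regular and uncountable. There is a ccc extension in which
\[\mathfrak{s}=\mathfrak{r}=\addM=\cofM=\lambda\]
and there are colorings $c_\alpha:\Q\rightarrow\{0,1\}$, for $\alpha<\kappa$, with the following property. Given fewer than $\kappa$ subsets of $\Q$, each with uncountable closure in $2^\omega$, there is an $\alpha$ such that $c_\alpha$ takes both values on each of them. If $\lambda\leq\kappa$ then also $\mathfrak{u}=\lambda$ and $\mathfrak{c}=\kappa$.
\end{theorem}

The plan of the construction resembles that of Towsner's difficult examples for Hindman's Theorem \cite[Section 3]{towsner}. There a coloring must defeat a set whose elements cannot be known in advance. It does so by settling on a witness and prescribing the color of everything sufficiently far beyond that witness. We do the same with limit points as the witnesses; the correspondence is described in Section \ref{difficult}.

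Several ingredients are borrowed. Our notion of goodness is a relative of the final density of Hajnal and Juh\'asz \cite{hj}. Building the ultrafilters of an iteration so as to protect generic objects added earlier goes back to Blass and Shelah \cite{bs}. The analysis of names for Laver forcing with an ultrafilter is in the manner of \cite{bd} and \cite{js}.

\section{Small Sets and Their Preservation}
Fix a regular $\kappa$ with $\kappa^{\aleph_0}=\kappa$, and let $\Omega=2^\kappa$ with the product topology. We think of $y\in\Omega$ as a point which has been colored $\kappa$ times. For $w=(w^0,\ldots,w^{k-1})\in\Omega^k$ and $\beta<\kappa$ we write $w(\beta)$ for the pattern $(w^0(\beta),\ldots,w^{k-1}(\beta))\in 2^k$. Bars denote closure in $\Omega^k$. Stronger forcing conditions are smaller.

\begin{definition}
A \emph{ranked set} is a set $S\subseteq\Omega$ with a function $\rho$ from $S$ to the ordinals. For $y\in S$, let
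\[\Up(y):=\{z\in S\mid z\neq y\text{ and }\rho(z)\geq\rho(y)\}.\]
A ranked set $S'\supseteq S$ is an \emph{end extension} of $S$ if the ranks agree on $S$ and every point of $S'\setminus S$ has greater rank than every point of $S$.

For $k\geq 1$, we say $W\subseteq S^k$ is \emph{small} if:
\begin{itemize}
\item[(a)] There is a countable $C\subseteq S$ such that every $w\in\overline{W}$ has two equal entries or an entry in $C$, and
\item[(b)] When $k=1$, no $y\in S$ belongs to the closure of $W\cap\Up(y)$.
\end{itemize}
\end{definition}

So a small subset of $S$ has countable closure, and approaches its limit points only from lower ranks. Finite sets are small, as are subsets and finite unions of small subsets of $S^k$.

\begin{lemma}\label{absolute}
If $W$ is small in $S$ then, in any forcing extension, $W$ is small in any end extension of $S$.
\end{lemma}
\begin{proof}
Let $C$ witness (a); we may assume it is non-empty. List as $H_0,H_1,\ldots$, with repetitions allowed, the closed sets $\{w\mid w^i=w^j\}$ for $i\neq j$ and $\{w\mid w^i=y\}$ for $y\in C$. By compactness, $\overline{W}$ has a point outside all the $H_n$ iff there is a decreasing sequence of basic clopen sets $O_n$ with $O_n\cap W\neq\emptyset$ and $O_n\cap H_n=\emptyset$. The finite sequences of this kind form a tree which does not change under forcing, and well-foundedness is absolute. So (a) persists.

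For (b), suppose a point $y$ of the end extension is in the closure of $W\cap\Up(y)$. Then $\rho(y)\leq\rho(z)$ for some $z\in S$, so $y\in S$, and (b) already failed in the original model.
\end{proof}

Let $\theta$ be a large regular cardinal. We call $N\prec H(\theta)$ \emph{suitable} if $\kappa\in N$, $|N|<\kappa$, and $N\cap\kappa$ is an ordinal. \emph{This ordinal will always be called $\alpha$.} Every element of $H(\theta)$ belongs to a suitable $N$. An element of $N$ of size less than $\kappa$ is a subset of $N$, and distinct points of $\Omega\cap N$ differ below $\alpha$. If $P\in N$ is ccc and $G$ is generic for $P$, then $N[G]$ is suitable in $V[G]$ and $N[G]\cap V=N$, so $\alpha$ is unchanged.

\begin{definition}
Let $N$ be suitable and $S\in N$ a ranked set. We say $W\subseteq S^k$ \emph{omits} $\sigma\in 2^k$ if there is no $w\in W\cap N$ with $w(\alpha)=\sigma$. We say $S$ is \emph{good for $N$} if, for every $k\geq 1$, every $W\subseteq S^k$ which belongs to $N$ and omits some pattern is small.
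\end{definition}

In a forcing extension, omission refers to $N[G]$. The rest of this section shows that goodness survives the two kinds of forcing we will use.

\begin{definition}
Let $P\in N$ be ccc and let $\dot S'\in N$ name an end extension of $S$. We say $p\in P$ is \emph{loose} if there are $p_0\in P\cap N$ with $p\leq p_0$ and a name $\dot F\in N$ for a finite subset of $\dot S'$ such that the following holds. Whenever $q\leq p_0$ is in $N$, $m\geq 0$, $\epsilon\in 2^m$, and $\dot z_0,\ldots,\dot z_{m-1}\in N$ are names which $q$ forces to be distinct points of $\dot S'\setminus(S\cup\dot F)$, some common extension of $p$ and $q$ forces $\dot z_i(\alpha)=\epsilon_i$ for all $i<m$.
\end{definition}

\begin{lemma}\label{loose}
Suppose $S$ is good for $N$ and $\dot W\in N$ names a subset of $(\dot S')^k$. If a loose condition $p$ forces that $\dot W$ omits $\sigma$, then $p$ forces that $\dot W$ is small.
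\end{lemma}
\begin{proof}
For $J\subseteq k$, let $W_J$ be the set of $u\in S^J$ for which some $q\leq p_0$ forces that there is a $w\in\dot W$ with $w\res J=u$ whose remaining entries are distinct points of $\dot S'\setminus(S\cup\dot F)$. Then $W_J\in N$.

Suppose $u\in W_J\cap N$ and $u(\alpha)=\sigma\res J$. By elementarity we may choose $q$, and names for the remaining entries of $w$, in $N$. By looseness, an extension of $p$ forces that $w\in\dot W\cap N[G]$ and $w(\alpha)=\sigma$, which is impossible. Therefore $W_\emptyset$ is empty, and for $J\neq\emptyset$ the set $W_J$ omits $\sigma\res J$ and is small.

Now let $G$ be generic with $p\in G$. Each $w\in W$ has two equal entries, or has an entry in $F$, or satisfies $w\res J\in W_J$ for some $J\neq\emptyset$. Hence each $w\in\overline{W}$ has two equal entries, or has an entry in $F$, or satisfies $w\res J\in\overline{W_J}$ for some $J\neq\emptyset$. By Lemma \ref{absolute}, this gives (a). When $k=1$ we have $W\subseteq F\cup W_{\{0\}}$, which gives (b).
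\end{proof}

Let $\mathbb{C}$ be the forcing which adds a function $g:\kappa\times\kappa\rightarrow 2$ by finite conditions.

\begin{lemma}\label{cohen}
Suppose $S$ is good for $N$, and $N$ contains $\mathbb{C}$-names for an end extension $S'$ of $S$ and an injection $e:S'\setminus S\rightarrow\kappa$. Suppose it is forced that
\[y(\alpha)=g(\alpha,e(y))\quad\text{for all }y\in(S'\setminus S)\cap N[g].\]
Then it is forced that $S'$ is good for $N[g]$. In particular, $S$ itself is good for $N[g]$.
\end{lemma}
\begin{proof}
By Lemma \ref{loose}, it suffices to show that every $p$ is loose. Let $p_0:=p\res(\alpha\times\alpha)$, and let $\dot F$ name the set of $y$ such that $e(y)<\alpha$ and $(\alpha,e(y))\in\mathrm{dom}(p)$. Both may be taken in $N$. Given $q$, the $\dot z_i$, and $\epsilon$, extend $q$ within $N$ to decide each $e(\dot z_i)$ as some $\gamma_i<\alpha$. The domain of $q$ is contained in $\alpha\times\alpha$, and the $\gamma_i$ are distinct, with $(\alpha,\gamma_i)\notin\mathrm{dom}(p)$. So $p\cup q$ may be extended by the values $g(\alpha,\gamma_i)=\epsilon_i$.
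\end{proof}

For a nonprincipal ultrafilter $U$ on $\omega$, the conditions of the Laver forcing $\mathbb{L}_U$ are the trees $T$ of finite increasing sequences which have a stem, and in which each node $t$ extending the stem has $t^\frown j\in T$ for $U$-most $j$. When we speak of the nodes of a condition we mean those extending the stem. Conditions with the same stem are compatible, so $\mathbb{L}_U$ is ccc. The generic real is dominating, and its range is almost contained in every member of $U$.

\begin{definition}
We say $U$ \emph{respects} the ranked set $S$ if, for every sequence $(y_n)$ in $S$, the point $y=\lim_U y_n$ belongs to $S$, and for $U$-most $n$ either $y_n=y$ or $\rho(y_n)<\rho(y)$.
\end{definition}

\begin{lemma}\label{laver}
If $S$ is good for $N$ and $U\in N$ respects $S$, then $\mathbb{L}_U$ forces that $S$ is good for $N[G]$.
\end{lemma}
\begin{proof}
Write $t\Vdash^*\phi$ if some condition with stem $t$ forces $\phi$. This holds iff $t^\frown j\Vdash^*\phi$ for $U$-most $j$. Moreover, either $t\Vdash^*\phi$ or $t\Vdash^*\neg\phi$. Indeed, if both fail at a node then both fail at $U$-most of its successors. So they fail at every node of some condition, and no extension of that condition could decide $\phi$.

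Given a name $\dot w$ for a point of $\Omega^k$, we may therefore define its \emph{approximation} $\dot w[t]\in\Omega^k$ by
\[\dot w[t](\beta)=\sigma\quad\text{iff}\quad t\Vdash^*\dot w(\beta)=\sigma.\]
Then $\dot w[t]$ is the $U$-limit of the points $\dot w[t^\frown j]$, and for clopen $O$ we have $\dot w[t]\in O$ iff $t\Vdash^*\dot w\in O$.

\begin{claim}\label{stay}
If the ground model set $A\subseteq\Omega^k$ is closed under $U$-limits and $\Vdash\dot z\in A$, then $\dot z[t]\in A$ for all $t$.
\end{claim}
\begin{claimproof}
If $\dot z[t]\notin A$ then $\dot z[t^\frown j]\notin A$ for $U$-most $j$. So a counterexample gives a condition with $\dot z[t']\notin A$ at every node $t'$. Some extension of it forces $\dot z=a$ for a fixed $a\in A$, and at the stem $t'$ of this extension we have $\dot z[t']=a$.
\end{claimproof}

Let $\dot W\in N$ name a subset of $S^k$, and suppose $T$ forces that $\dot W$ omits $\sigma$. We must show that $T$ forces $\dot W$ to be small. For each $t$, let
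\[W_t:=\{\dot z[t]\mid\ \Vdash\dot z\in S^k\text{ and }t\Vdash^*\dot z\in\dot W\}.\]
Then $W_t\in N$, and $W_t\subseteq S^k$ by Claim \ref{stay}.

\begin{claim}\label{nodes}
If $t$ is a node of $T$ then $W_t$ is small.
\end{claim}
\begin{claimproof}
Let $x\in W_t\cap N$, and choose a witness $\dot z\in N$ with $x=\dot z[t]$. Some extension of $T$ with stem $t$ forces both $\dot z\in\dot W$ and $\dot z(\alpha)=x(\alpha)$. So $x(\alpha)\neq\sigma$. Thus $W_t$ omits $\sigma$, and $S$ is good for $N$.
\end{claimproof}

Let $C\subseteq S$ be a countable set which witnesses (a) for $W_t$ at every node $t$ of $T$.

\begin{claim}
$T$ forces that $C$ witnesses (a) for $\dot W$.
\end{claim}
\begin{claimproof}
Suppose $T'\leq T$ forces that $\dot w$ is in the closure of $\dot W$ and has distinct entries, none of them in $C$. Extending $T'$, we may assume it forces $\dot w$ into a fixed clopen set all of whose members have distinct entries.

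Let $t$ be a node of $T'$. Then $\dot w[t]$ has distinct entries. For each clopen $O$ containing $\dot w[t]$, we have $t\Vdash^*\dot W\cap O\neq\emptyset$. So there is a name $\dot z$ for an element of $S^k$ with $t\Vdash^*\dot z\in\dot W\cap O$, and then $\dot z[t]\in W_t\cap O$. Hence $\dot w[t]\in\overline{W_t}$, and so some entry of $\dot w[t]$ is in $C$.

For $i<k$, set $r_i(t):=\rho(\dot w[t]^i)+1$ if $\dot w[t]^i\in S$, and $r_i(t):=0$ otherwise. For every $t$ and $i$, $U$-most $j$ satisfy one of
\[r_i(t^\frown j)<r_i(t),\qquad r_i(t^\frown j)=r_i(t)=0,\qquad \dot w[t^\frown j]^i=\dot w[t]^i.\]
This is clear if $\dot w[t^\frown j]^i\notin S$ for $U$-most $j$, and otherwise it holds because $U$ respects $S$. Prune $T'$, keeping its stem, so that this is true for all $i$ at every node and every successor. Each $r_i$ is now non-increasing along $T'$.

Choose a node $t$ of $T'$ with $(r_0(t),\ldots,r_{k-1}(t))$ lexicographically least. Then every $r_i$ is constant on the part of $T'$ above $t$. Choose $i$ with $\dot w[t]^i\in C$. Since $r_i(t)>0$, we have $\dot w[t']^i=\dot w[t]^i$ at every node $t'\supseteq t$ of $T'$. Any condition deciding a value of $\dot w$ agrees with the approximation at its stem, so the restriction of $T'$ to $t$ forces $\dot w^i=\dot w[t]^i\in C$. This is a contradiction.
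\end{claimproof}

It remains to check (b). Let $k=1$ and $y\in S$, and suppose $T'\leq T$, with stem $t$, forces that $y$ is in the closure of $\dot W\cap\Up(y)$. Because $U$ respects $S$, the set $\Up(y)$ is closed under $U$-limits. For each clopen $O$ containing $y$, choose a name $\dot z$ for an element of $\Up(y)$ such that $T'\Vdash\dot z\in\dot W\cap O$. By Claim \ref{stay}, $\dot z[t]\in W_t\cap\Up(y)\cap O$. So $W_t$ fails (b), contradicting Claim \ref{nodes}.
\end{proof}

\section{Difficult Colorings}\label{difficult}
We begin with an informal account of the method. Cohen generic colorings of $\Q$ would prove Theorem \ref{main} if no further reals had to be added. But once we add a real which is unsplit over the colorings, each earlier sequence of rationals has a subsequence which is eventually monochromatic for every one of them. So we cannot hope to defeat a future set by controlling the colors of its individual elements.

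The colorings in \cite{towsner} face a similar problem, since they must be computable while the sets they are to defeat are only enumerated. There a finite set $W$ is chosen as a witness, and the color of $W\cup B$ is prescribed for all sufficiently late $B$. Conflicts are overcome by having more witnesses than constraints. Here a witness is the limit of a sequence along an ultrafilter $U$. We give the witness a generic color, and build $U$ so that $U$-most terms of the sequence have that color. A Cohen condition constrains only finitely many witnesses, while a set which is not small supplies infinitely many.

The $\Sigma_2$ example of \cite{towsner} also has to work with approximations to its witnesses, and show that they settle down. The counterpart of this step is Lemma \ref{laver}, where the approximations $\dot w[t]$ settle because a change lowers the rank. To use that lemma we need an ultrafilter which respects the ranks.

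\subsection{An Ultrafilter with Generically Colored Limits}\label{construction}
Let $S$ be a non-empty ranked set of size at most $\kappa$, and let $g$ be generic for $\mathbb{C}$. We work in $V[g]$, where $\kappa^{\aleph_0}=\kappa$ still holds. Let $\F_0$ be a family of fewer than $\kappa$ subsets of $\omega$ which includes the cofinite sets and has the finite intersection property.

\emph{Terms} are generated inductively: each point of $S$ is a term, called an \emph{atom}, and each $\omega$-sequence of terms is a term. Atoms have height $0$, and the height of $\langle\tau_n\rangle_n$ is the least ordinal above the heights of all the $\tau_n$. An ultrafilter $U'$ on $\omega$ gives each term $\tau$ a value $\tau^{U'}\in\Omega$. An atom is its own value, and the value of $\langle\tau_n\rangle_n$ is $\lim_{U'}\tau_n^{U'}$.

A term has only countably many subterms. So, given $\tau$, $U'$, and $\beta<\kappa$, there are countably many sets in $U'$ such that every ultrafilter containing them gives $\tau$ the same value at $\beta$ as $U'$ does. We say these sets \emph{freeze} $\tau$ at $\beta$.

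List the terms as $\tau_\gamma$ and the subsets of $\omega$ as $A_\gamma$, for $\gamma<\kappa$. We build an increasing sequence of families $\F_\beta$, for $\beta<\kappa$, taking unions at limits. Each has size less than $\kappa$ and has the finite intersection property. At step $\beta$ we choose an ultrafilter $U_\beta\supseteq\F_\beta$. If possible, we choose it so that:
\begin{itemize}
\item[(I)] There are $\gamma,\gamma'<\beta$ such that $\tau_\gamma^{U_\beta}$ and $\tau_{\gamma'}^{U_\beta}$ first differ at $\beta$.
\end{itemize}
If that is impossible, we try to choose it so that:
\begin{itemize}
\item[(II)] $\tau_\gamma^{U_\beta}(\beta)=g(\beta,\gamma)$ for each $\gamma<\beta$ such that $\tau_\gamma^{U_\beta}\res\beta$ differs from $\tau_{\gamma'}^{U_\beta}\res\beta$ for all $\gamma'<\gamma$, and also for all $\gamma'<\beta$ such that $\tau_{\gamma'}$ is an atom.
\end{itemize}
If both are impossible, $U_\beta$ is arbitrary. To form $\F_{\beta+1}$, add to $\F_\beta$ whichever of $A_\beta$ and $\omega\setminus A_\beta$ is in $U_\beta$, together with sets from $U_\beta$ which freeze $\tau_\gamma$ at $\beta'$ for all $\gamma,\beta'\leq\beta$.

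Then $U:=\bigcup_\beta\F_\beta$ is a nonprincipal ultrafilter. Let $S'$ be the set of values $\tau^U$. It includes $S$, has size at most $\kappa$, and is closed under $U$-limits. Call the points of $S'\setminus S$ \emph{new}. For a new point $y$, the \emph{label} $e(y)$ is the least $\gamma$ with $\tau^U_\gamma=y$. Its rank is $\delta+h$, where $\delta$ is the least ordinal above all ranks in $S$, and $h$ is the least height of a term with value $y$. This makes $S'$ an end extension of $S$.

\begin{theorem}\label{ultrafilter}
Suppose $S$ is good for $N$, and $N$ contains a name for the construction above. Then:
\begin{enumerate}
\item $y(\alpha)=g(\alpha,e(y))$ for every new $y\in N[g]$,
\item $U$ respects $S'$, and
\item $S'$ is good for $N[g]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $N'$ for $N[g]$. By Lemma \ref{cohen}, $S$ is good for $N'$. The terms in $N'$ are the $\tau_\gamma$ with $\gamma<\alpha$, and the subsets of $\omega$ in $N'$ are the $A_\gamma$ with $\gamma<\alpha$. For $\beta<\alpha$ we have $\F_\beta\in N'$, and so $\F_\beta\subseteq N'$. It follows that $\F_\alpha=U\cap N'$. By freezing, every ultrafilter $U'\supseteq\F_\alpha$ satisfies $\tau^{U'}\res\alpha=\tau^U\res\alpha$ for all $\tau\in N'$.

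\begin{claim}\label{equal}
Option (I) was impossible at step $\alpha$. Hence if $U'\supseteq\F_\alpha$ is an ultrafilter and $\tau,\pi\in N'$ are terms with $\tau^U=\pi^U$, then $\tau^{U'}(\alpha)=\pi^{U'}(\alpha)$.
\end{claim}
\begin{claimproof}
If (I) had been possible, we would have frozen two terms of $N'$ so that their values under $U$ first differ at $\alpha$. These values are in $N'$, so $\alpha$ would be in $N'$.
\end{claimproof}

For $y\in S'\cap N'$, define the \emph{intended color} $f(y)$ to be $y(\alpha)$ if $y\in S$, and $g(\alpha,e(y))$ if $y$ is new. Call a sequence in $S'$ \emph{old} if all its terms are in $S$, and \emph{new} if all its terms are new.

\begin{claim}\label{conflict}
Let $z^0,\ldots,z^{k-1}\in N'$ be sequences, each of them old or new. Suppose that:
\begin{itemize}
\item The $U$-limits of the old sequences are distinct and lie outside $S$, and
\item None of the new sequences is constant on a set in $U$, and no two of them agree on a set in $U$.
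\end{itemize}
Then for every $A\in\F_\alpha$ and $\sigma\in 2^k$ there is an $n\in A$ such that $f(z^i_n)=\sigma_i$ for all $i<k$.
\end{claim}
\begin{claimproof}
Let $J$ be the set of $i$ such that $z^i$ is old, and let
\[B:=\{n\in A\mid z^i_n(\alpha)=\sigma_i\text{ for all }i\in J\}.\]
We first show that $B$ meets every $A'\in\F_\alpha$. This is trivial if $J$ is empty. Otherwise, the set $\{(z^i_n)_{i\in J}\mid n\in A\cap A'\}$ belongs to $N'$, and its closure contains the tuple of $U$-limits. That tuple has distinct entries outside $S$, so the set is not small in $S$. Since $S$ is good for $N'$, the set does not omit $\sigma\res J$.

For each finite $F\subseteq\alpha$, the set of $n$ for which the labels $e(z^i_n)$, $i\notin J$, are distinct and outside $F$ belongs to $U\cap N'$. It therefore meets $B$.

The set $A$, the old sequences, and the sequences of labels are countable sequences of ground model objects lying in $N[g]$. Each has a name in $N$ made of countably many countable antichains, and so each belongs to $V[g\res(\alpha\times\alpha)]$. Hence $B$ belongs to this model as well. The row $g(\alpha,\cdot)$ is generic over this model. By the previous paragraph, it is dense to have an $n\in B$ with $g(\alpha,e(z^i_n))=\sigma_i$ for all $i\notin J$.
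\end{claimproof}

Every new point $y$ is the $U$-limit of a sequence $z^y$ of points of smaller rank: take the values of the entries of a term of least height with value $y$. After changing $z^y$ outside a set in $U$, we may assume it is old or new. Choose the map $y\mapsto z^y$ in $N'$, and let $\mathcal{E}$ consist of $\F_\alpha$ together with the sets
\[E_y:=\{n\mid f(z^y_n)=f(y)\}\]
for new $y\in N'$. The sequences $z^y$ have distinct limits outside $S$, and each $z^y_n$ differs from $y$. So Claim \ref{conflict} applies to any finitely many of them, and $\mathcal{E}$ has the finite intersection property.

\begin{claim}\label{intended}
If $U'\supseteq\mathcal{E}$ is an ultrafilter, then $\tau^{U'}(\alpha)=f(\tau^U)$ for every term $\tau\in N'$.
\end{claim}
\begin{claimproof}
We use induction on the rank of $y=\tau^U$. By Claim \ref{equal} it is enough to check one term in $N'$ with value $y$. If $y\in S$, take the atom $y$. Otherwise take $\langle\pi_n\rangle_n\in N'$ with $\pi_n^U=z^y_n$ for all $n$. By the inductive hypothesis its value under $U'$ at $\alpha$ is $\lim_{U'}f(z^y_n)$. This is $f(y)$, since $E_y\in U'$.
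\end{claimproof}

Distinct points of $N'$ differ below $\alpha$. So at step $\alpha$, the ordinals $\gamma$ mentioned in (II) are exactly the labels of the new points in $N'$. By Claim \ref{intended}, option (II) was possible at that step, and by Claim \ref{equal} it was taken. The resulting values were frozen, which proves (1). Since (1) holds for every generic $g$, Lemma \ref{cohen} gives (3).

Suppose (2) fails. Then there is a sequence $(y_n)\in N'$ in $S'$, with $U$-limit $y$, such that $y_n\in\Up(y)$ for $U$-most $n$. We may assume this holds for all $n$, and that the sequence is old or new.

If it is old then $y\in S$, since $\rho(y)\leq\rho(y_n)$. For each $A\in\F_\alpha$, the set $\{y_n\mid n\in A\}$ fails (b), so by goodness there is an $n\in A$ with $y_n(\alpha)\neq y(\alpha)$. Hence some ultrafilter $U'\supseteq\F_\alpha$ has $\lim_{U'}y_n(\alpha)\neq y(\alpha)$. This contradicts Claim \ref{equal}, applied to the term $\langle y_n\rangle_n$ and the atom $y$.

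If it is new, then it is not constant on a set in $U$, since each $y_n$ differs from $y$. Nor does it agree with any $z^{y'}$ on a set in $U$: for $y'\neq y$ the limits differ, and for $y'=y$ the ranks differ. By Claim \ref{conflict}, there is an ultrafilter $U'\supseteq\mathcal{E}$ which contains $\{n\mid f(y_n)\neq f(y)\}$. Choose a term $\tau=\langle\pi_n\rangle_n\in N'$ with $\pi_n^U=y_n$ for all $n$. Claim \ref{intended}, applied to the $\pi_n$, gives $\tau^{U'}(\alpha)\neq f(y)$. Applied to $\tau$, it gives $\tau^{U'}(\alpha)=f(y)$. This contradiction proves (2).
\end{proof}

\subsection{Colorings with No Common Monochromatic Set of Uncountable Closure}
\begin{proof}[Proof of Theorem \ref{main}]
We define a finite support iteration $\langle P_\xi\mid\xi\leq\lambda\rangle$, together with $P_\xi$-names for ranked sets $S_\xi$, each an end extension of the earlier ones. Set $S_0:=\emptyset$ and take unions at limits. At every even stage $\xi$ we force with $\mathbb{C}$, adding $g_\xi$. We take the even coordinates of conditions to be actual finite functions.
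\begin{itemize}
\item At stage $0$, fix a bijection $e_0:\Q\rightarrow\omega$. For $x\in\Q$, define $\hat x\in\Omega$ by $\hat x\res\omega=x$ and $\hat x(\beta)=g_0(\beta,e_0(x))$ for $\beta\geq\omega$. Give $\hat x$ rank $0$ and label $e_0(x)$. Let $S_1=S_2:=\{\hat x\mid x\in\Q\}$. The forcing at stage $1$ is trivial.
\item At an even stage $\xi>0$, carry out the construction of Section \ref{construction} with $S_\xi$ and $g_\xi$, obtaining $U$ and $S'$. Let $S_{\xi+1}=S_{\xi+2}:=S'$, and force with $\mathbb{L}_U$ at stage $\xi+1$.
\end{itemize}
If $\lambda=\kappa^+$, we let $\F_0$ consist of the cofinite sets. If $\lambda\leq\kappa$, we also include the ranges of the earlier Laver reals. There are fewer than $\kappa$ of these, and by induction they decrease modulo finite sets.

The iteration is ccc. For $\xi<\lambda$, induction shows that $P_\xi$ has a dense subset of size at most $\kappa$, and that it forces $\kappa^{\aleph_0}=\kappa$ and $|S_\xi|\leq\kappa$. So the construction can always be carried out. We say the points of $S_{\xi+1}\setminus S_\xi$ are \emph{born} at $\xi$. A point is determined by its birth and its label.

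\begin{claim}\label{induction}
Let $N$ be suitable and contain the iteration, with all the names chosen above. For each $\delta\leq\lambda$ in $N$, $P_\delta$ forces that $S_\delta$ is good for $N[G_\delta]$, and that $y(\alpha)=g_\xi(\alpha,\gamma)$ whenever $y\in S_\delta$ has birth $\xi\in N$ and label $\gamma<\alpha$.
\end{claim}
\begin{claimproof}
We use induction on $\delta\in N$. The empty set is good, so Lemma \ref{cohen} covers $\delta=1$. The other successor steps are trivial or are given by Theorem \ref{ultrafilter} and Lemma \ref{laver}. When $\delta$ is a limit, the statement about labels is inherited from the earlier stages.

So let $\delta$ be a limit, let $G_\delta$ be generic, and suppose that $W\in N[G_\delta]$ is a subset of $S_\delta^k$ which omits $\sigma$. Take a name for $W$ in $N$, and a $p\in G_\delta$ which forces the omission. Let $\delta':=\sup(N\cap\delta)$. Since $p$ has finite support, there is a $\beta\in N\cap\delta$ such that the support of $p$ is disjoint from $[\beta,\delta')$.

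Work in $V[G_\beta]$, where $S_\beta$ is good for $N[G_\beta]$, with the quotient forcing
\[\{q\in P_\delta\mid q\res\beta\in G_\beta\}.\]
By Lemma \ref{loose}, it suffices to show that $p$ is loose for this forcing and the end extension $S_\delta$. We take $p_0$ trivial and $F$ empty.

Let $q$, the names $\dot z_i$, and $\epsilon$ be given as in the definition of looseness. Extend $q$ within $N[G_\beta]$ to decide the birth $\xi_i$ and label $\gamma_i$ of each $\dot z_i$. The pairs $(\xi_i,\gamma_i)$ are distinct and lie in $N$, with $\beta\leq\xi_i<\delta'$ and $\gamma_i<\alpha$. Since $q\in N$, its support is contained in $\delta'$, and its even coordinates have domains contained in $\alpha\times\alpha$. Define a condition $r$ as follows:
\begin{itemize}
\item Below $\beta$, $r$ is a common extension of $p\res\beta$ and $q\res\beta$ in $G_\beta$.
\item On $[\beta,\delta')$, $r$ is $q$ with the values $g_{\xi_i}(\alpha,\gamma_i)=\epsilon_i$ added.
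\item On $[\delta',\delta)$, $r$ is $p$.
\end{itemize}
Then $r$ extends $p$ and $q$, and by the statement about labels it forces $\dot z_i(\alpha)=\epsilon_i$ for each $i$.
\end{claimproof}

Let $G$ be generic for $P_\lambda$, and define $c_\beta(x):=\hat x(\beta)$ for $\beta<\kappa$ and $x\in\Q$. Let $\mathcal{W}\in V[G]$ be a family of fewer than $\kappa$ subsets of $\Q$, each with uncountable closure in $2^\omega$. Choose a suitable $N$ which contains the iteration and a name for $\mathcal{W}$. Then $\mathcal{W}\subseteq N[G]$.

For $W\in\mathcal{W}$, let $\hat W:=\{\hat x\mid x\in W\}$. By compactness, restriction to $\omega$ maps the closure of $\hat W$ onto the closure of $W$. So the closure of $\hat W$ is uncountable, and $\hat W$ is not small. By Claim \ref{induction}, $\hat W$ omits neither $0$ nor $1$. Thus $c_\alpha$ takes both values on every $W\in\mathcal{W}$.

The cardinal invariants are computed in the usual way. Any set of fewer than $\lambda$ reals is contained in some $V[G_\xi]$ with $\xi<\lambda$. The Cohen reals therefore give $\mathrm{non}(\mathcal{M})\leq\lambda\leq\mathrm{cov}(\mathcal{M})$, and the Laver reals give $\mathfrak{d}\leq\lambda\leq\mathfrak{b}$. Since
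\[\addM=\min\{\mathfrak{b},\mathrm{cov}(\mathcal{M})\}\quad\text{and}\quad\cofM=\max\{\mathfrak{d},\mathrm{non}(\mathcal{M})\},\]
we have $\addM=\mathfrak{b}=\mathfrak{d}=\cofM=\lambda$.

The range of each Laver real is almost contained in, or almost disjoint from, each earlier subset of $\omega$. So $\mathfrak{r}\leq\lambda\leq\mathfrak{s}$, and the inequalities $\mathfrak{s}\leq\mathfrak{d}$ and $\mathfrak{b}\leq\mathfrak{r}$ give $\mathfrak{s}=\mathfrak{r}=\lambda$. If $\lambda\leq\kappa$ then these ranges, with the cofinite sets, generate an ultrafilter, so $\mathfrak{u}=\lambda$. In this case $P_\lambda$ has a dense subset of size $\kappa$ and adds $\kappa$ Cohen reals, so $\mathfrak{c}=\kappa$.
\end{proof}

\subsection{Splitting and Reaping Dense Sets}
\begin{proof}[Proof of Theorem \ref{numbers}]
Work in an extension given by Theorem \ref{main}. Recall that a set is \emph{crowded} if it is non-empty and has no isolated points. Dense subsets of $\Q$ are crowded, and a set is non-scattered iff it has a crowded subset.

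If $D\subseteq\Q$ is crowded and $O\subseteq 2^\omega$ is a clopen set meeting $D$, then $D\cap O$ has perfect, hence uncountable, closure. There are only countably many such $O$. So for any family of fewer than $\kappa$ crowded sets there is an $\alpha$ such that, for each $D$ in the family, both color classes of $c_\alpha$ are dense in $D$. Their intersections with $D$ are then crowded, and are dense in $\Q$ if $D$ is.

It follows that $\rQ\geq\kappa$ and $\rs\geq\kappa$. It also follows that every dense set is split by one of the sets $c_\alpha^{-1}(0)$, so $\sQ\leq\kappa$.

For (1), take $\kappa=\aleph_1$ and $\lambda=\aleph_2$, and use $\aleph_1\leq\mathfrak{p}\leq\sQ$ from \cite{bhh}. For (2), use the given $\lambda$ and $\kappa$, and note that $\rQ$ and $\rs$ are at most $\mathfrak{c}=\kappa$.
\end{proof}

\section{Conclusion}
On the reaping side the gap we obtain is as wide as we please. On the splitting side our construction reaches only $\lambda=\kappa^+$, because each ultrafilter is built by listing all the reals in $\kappa$ steps. We do not know whether $\sQ=\aleph_1$ is consistent with $\min\{\mathfrak{s},\addM\}>\aleph_2$. We also do not know whether the meager ideal can be replaced by the null ideal in Theorem \ref{numbers}.

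\end{document}
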